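# Rays, tensile wake and power-law stresses in the disordered three-leg model of granular media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the three-leg tensorial model of Claudin, Bouchaud, Cates and Wittmer with independent disorder, without perturbation theory or closure. An exact sum rule gives the stationary state and its correlation function. We then determine the large-depth form of the *unaveraged* response function. The two rays survive in individual samples, even at strong disorder. Between them lies a random wake of amplitude $1/t$ at depth $t$, whose limit law we obtain. For any continuous disorder distribution, however narrow, the response is negative on half of the light cone. Its total negative part does not decay with depth: it tends to a positive constant. Finally, we prove that the stationary stress distribution has power-law tails, with the same exponent in tension and in compression. The exponential and stretched exponential tails suggested by simulations of this model are therefore not asymptotic.

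## 1. Introduction

Forces in a granular packing vary strongly from grain to grain. The scalar $q$ model [2] describes these variations by sharing the weight of each grain at random among the grains below it, and its correlations are well understood [3]. Once horizontal forces are also balanced, a local constitutive relation leads instead to a wave equation, with depth as time [4].

Claudin, Bouchaud, Cates and Wittmer [1] added disorder to this wave equation, starting from a microscopic 'three-leg' model. A mode-coupling calculation showed that the *averaged* response keeps two peaks at weak disorder and can be negative. Their simulations showed large negative values in single samples, which they interpreted as fragility of the contact network. They fitted the tail of the stress histogram of the three-leg model by $\exp(-w^\beta)$, with $\beta\ge1$, and left its analytical determination open. The review [5] retains this picture.

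Later work has mostly concerned other models. Several lattice models of vector forces were studied in [6], and force-chain splitting was proposed as a route to a single-peaked response [7]. Moukarzel [8] found broadly distributed responses of both signs in isostatic networks, with an exponentially large cutoff. Ostojic and Panja [9] obtained exact moments for a hexagonal force ensemble, and observed a bulk response inversely proportional to the system size; there the response is an average of non-negative forces. To our knowledge, neither the law of the unaveraged response nor the stress tail has been derived for the tensorial model of [1].

The aim of this paper is to derive both for the three-leg model. We find that negative forces are much more widespread than the average suggests. For every uniform distribution simulated in [1], the total tension in a deep row exceeds 24% of the applied point load, whereas the negative part of the averaged response tends to zero. We also find that any disorder, however weak, produces arbitrarily large tensions with power-law probability.

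Several ideas are borrowed. The factorisation of a random Green function into its mean and a stationary field is known for directed polymers and random flows [10]. Our sum rule is a fluctuation–dissipation identity of the kind used for lattice Boltzmann schemes [11]. Power laws from rare amplification go back to Kesten [12]. Their proof by supermultiplicativity and localisation follows the strategy used for polymers by Junk and Lacoin [13]. The polymer arguments use positive weights, which are not available here.

Section 2 defines the model and constructs its stationary state. Section 3 treats the unaveraged response, and section 4 the stress distribution. Section 5 contains a summary and the remaining questions.

## 2. The Tensorial Model

### 2.1 The discrete version

**• Definition.**

Grains occupy the sites $z=(x,t)\in\mathbb Z^2$, with $t$ increasing downwards. A grain receives a vertical force $w$ and a horizontal force $s\tan\psi$, where $\psi$ is the angle of the oblique legs. Its three legs transmit the vertical components

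$$f_0=pw,\qquad f_\pm=\tfrac12[(1-p)w\pm s],$$

so that

$$\begin{aligned}w(x,t+1)&=f_+(x-1,t)+f_0(x,t)+f_-(x+1,t),\\ s(x,t+1)&=f_+(x-1,t)-f_-(x+1,t).\end{aligned}\tag{1}$$

The fractions $p(z)\in[0,1]$ are independent and identically distributed. We write $1-p=c^2+v$ with $\langle v\rangle=0$, and set

$$\sigma^2=\langle v^2\rangle,\qquad\theta=c^2(1-c^2),\qquad g=\sigma^2/\theta,\qquad\gamma=(1-c^2)/4 .$$

We assume only that $p$ is not constant and is not confined to $\{0,1\}$. Since $\theta-\sigma^2=\langle p(1-p)\rangle$, this is equivalent to $0<g<1$. The simulations of [1] take $p$ uniform on $[0,p_M]$, for which $g=p_M/[3(2-p_M)]$.

Throughout, $y^-=\max(-y,0)$ and $\|X\|_n=\langle|X|^n\rangle^{1/n}$. Constants $C$ may depend on the law of $p$. Dependence on a cutoff $L$ is shown by a subscript.

**• Fourier transforms.**

Let $\hat w(k)=\sum_xe^{-ikx}w(x)$ and $u=1-\cos k$. Equation (1) becomes

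$$\binom{\hat w}{\hat s}_{t+1}=M\binom{\hat w}{\hat s}_t+b\,(\widehat{vw})_t,\qquad M=\begin{pmatrix}1-c^2u&-i\sin k\\-ic^2\sin k&1-u\end{pmatrix},\quad b=\binom{-u}{-i\sin k}.\tag{2}$$

Eliminating $s$ gives a discrete stochastic wave equation,

$$w_{t+2}-2w_{t+1}+w_t=\tfrac12\Delta\big[(2-p_{t+1})w_{t+1}-p_tw_t\big],\tag{3}$$

where $\Delta$ is the second difference in $x$.

We need two kernels. The first, $\hat R(k,t)=(M^t)_{11}$ for $t\ge0$, is the averaged response. The second, $\hat K(k,t)=(M^{t-1}b)_1$ for $t\ge1$, propagates one scattering event. Both vanish for earlier $t$ and for $|x|>t$.

The trace $\tau$ and determinant $D$ of $M$ satisfy

$$D=1-(1-c^2)u,\qquad1+D-\tau=2c^2u,\qquad1+D+\tau=4-2u .\tag{4}$$

For $0<|k|<\pi$ we thus have $|D|<1$ and $|\tau|<1+D$, so both eigenvalues lie strictly inside the unit circle.

**• An exact sum rule.**

Put $\Sigma=\mathrm{diag}(1,c^2)$. Multiplying out, with $\sin^2k=u(2-u)$, gives

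$$M\Sigma M^\dagger+\theta\,bb^\dagger=\Sigma .\tag{5}$$

Iterating (5) and taking the upper left entry, we obtain

$$\theta\sum_{t\ge1}|\hat K(k,t)|^2=1\qquad(0<|k|<\pi).\tag{6}$$

In particular, $Q=\theta K^2$ is a probability distribution on $\mathbb Z^2$.

### 2.2 The averaged response function

Define the distances to the two rays, and two Gaussians, by

$$\ell_\pm(z)=x\mp ct,\qquad d(z)=\min_\pm|\ell_\pm(z)|,\qquad\omega_t(y)=e^{-y^2/4\gamma t},\qquad\phi_t=\frac{\omega_t}{\sqrt{4\pi\gamma t}} .$$

If $\lambda\neq\lambda'$ are the eigenvalues of $M$, then $\lambda$ contributes to $\hat R$ and $\hat K$ the terms

$$\frac{\lambda-\cos k}{\lambda-\lambda'}\,\lambda^t\qquad\text{and}\qquad-\frac{u(1+\lambda)}{\lambda-\lambda'}\,\lambda^{t-1}.$$

There are three ranges of $k$.

∘ Near $k=0$, equation (4) gives analytic branches $\log\lambda_\pm=\mp ick-\gamma k^2+O(k^3)$. The two amplitudes are $\frac12+O(k)$ and $\mp ik/2c+O(k^2)$.

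∘ Near $k=\pi$, one eigenvalue tends to $1-2c^2$, and the other is $-1+(k-\pi)^2/(2-2c^2)+\dots$. Both amplitudes of the latter are $O((k-\pi)^2)$, so this range contributes $O(t^{-3/2})$.

∘ The remaining $k$ contribute exponentially small terms.

In the first range we expand $\hat R$ to first order beyond the Gaussian term, and $\hat K$ to leading order. The remainders are at most $C(k^2+tk^4+t^2k^6)e^{-\gamma tk^2/2}$. Hence, uniformly in $x$,

$$\begin{aligned}R&=\tfrac12\sum_\pm\phi_t(\ell_\pm)\big[1+t^{-1/2}P_\pm(\ell_\pm/\sqrt t)\big]+O(t^{-3/2}),\\K&=\frac1{2c}\big[\phi_t'(\ell_-)-\phi_t'(\ell_+)\big]+O(t^{-3/2}),\end{aligned}\tag{7}$$

where $P_\pm$ are fixed polynomials. The negative part of the averaged response therefore vanishes at large depth: $\sum_xR^-=O(t^{-1/2})$.

Equation (7) also gives

$$R^2\le C\Big[t^{-1}\sum_\pm\omega_t(\ell_\pm)+t^{-3}\Big],\qquad Q\le C\Big[t^{-2}\sum_\pm\omega_t(\ell_\pm)+t^{-3}\Big].\tag{8}$$

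Thus $\sum_xR^2\le C(1+t)^{-1/2}$ and $q(t):=\sum_xQ\le Ct^{-3/2}$. Among $n$ terms with sum $r$, one is at least $r/n$, so the convolution powers of $q$ obey

$$q^{*n}(r)\le Cn^{5/2}r^{-3/2}.\tag{9}$$

Finally, for a fixed lattice vector $e$, uniformly in $x$,

$$R(z-e)-R(z)=O(t^{-1}),\qquad K(z-e)-K(z)=O(t^{-3/2}).\tag{10}$$

### 2.3 The stationary state and its correlation function

**• Scattering chains.**

From now on $w$ is the unaveraged response to a unit vertical force at the origin. By (2) it solves $w=R+K*(vw)$, with convolution over $\mathbb Z^2$. Iteration gives the finite sum

$$w(z)=\sum_{n\ge0}\ \sum_{\zeta_0+\dots+\zeta_n=z}R(\zeta_0)\prod_{i=1}^nv(z_i)K(\zeta_i),\qquad z_i=\zeta_0+\dots+\zeta_{i-1}.\tag{11}$$

We call a term a *chain*, and the vertical component of a step $\zeta_i$ its *height*. The sites $z_i$ lie in distinct rows and determine the chain. Different chains are therefore orthogonal. The mean square of a chain, which we call its *mass*, is

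$$g^nR(\zeta_0)^2Q(\zeta_1)\cdots Q(\zeta_n).$$

**• Uniform overload.**

Let $W_L(z)$ be the weight at $z$ when the load $w=1$, $s=0$ is applied $L$ rows above it. It is given by (11) with $R$ replaced by 1, restricted to chains whose $K$-steps have total height at most $L$. It is bounded, and depends only on the disorder within distance $O(L)$ above $z$.

Without the restriction, the chains of order $n$ have total mass exactly $g^n$, by (6). Hence $W_L$ converges in mean square to a stationary field $W$. This field solves (3) and $W=1+K*(vW)$. The variables $v(z)W(z)$ are orthogonal, with variance $\sigma^2/(1-g)$. Since (6) does not depend on $k$,

$$\langle W\rangle=1,\qquad\langle W(x,t)W(x',t)\rangle-1=\frac g{1-g}\,\delta_{xx'}.\tag{12}$$

The variance diverges only at $g=1$, the excluded case $p\in\{0,1\}$. For grains of unit weight and no overload, the weight at depth $t$ is $\sum_{L\le t}W_L$. Divided by $t$, it also approaches $W$ in mean square.

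## 3. The unaveraged response function

### 3.1 Results

We shall prove four statements about the limit $t\to\infty$.

**∘ The rays.** The response is the averaged one, modulated by the stationary field:

$$\sum_x\big\langle(w-RW)^2\big\rangle=o(t^{-1/2}).\tag{13}$$

For comparison, $\sum_xR^2$ is of order $t^{-1/2}$.

**∘ The wake.** If $x/t\to\xi$ with $|\xi|<c$, then in distribution

$$t\,w(x,t)\longrightarrow\sqrt{V(\xi)}\;\mathcal N\,W,\qquad V(\xi)=\frac{\sigma^2}{8\pi(1-g)(1-c^2)^2\,(c^2-\xi^2)^{3/2}},\tag{14}$$

where $\mathcal N$ is a standard Gaussian variable independent of $W$. The convergence holds jointly for distinct values of $\xi$, with independent limits. For $|\xi|>c$ the limit is zero.

**∘ The tensile fraction.** If the law of $p$ has no atoms, then in probability

$$\frac{\#\{x:\ |x|<ct,\ w(x,t)<0\}}{2ct}\longrightarrow\frac12 .\tag{15}$$

**∘ The total tension.** In mean, and hence in probability,

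$$\sum_xw(x,t)^-\longrightarrow\Theta=\langle W^-\rangle+\frac{B(\frac12,\frac14)}{4\pi}\,\frac{\sigma\,\langle|W|\rangle}{(1-c^2)\sqrt{c(1-g)}},\tag{16}$$

where $B$ is Euler's beta function.

Since $\langle|W|\rangle\ge1$ and $1-c^2=\langle p\rangle$, we always have $\Theta>0.417\,\sigma/\langle p\rangle$. For $p$ uniform on $[0,p_M]$ the ratio $\sigma/\langle p\rangle$ is $1/\sqrt3$, so $\Theta>0.24$ for every $p_M>0$. For $p_M=1$, equation (16) gives $\Theta>0.35$. These limits are taken at fixed disorder.

### 3.2 The rays

Consider the chains ending on row $t$ whose $K$-steps have total height greater than $L$. By (9), their total mass is at most

$$C\sum_ng^nn^{5/2}\sum_{L<r\le t}r^{-3/2}(1+t-r)^{-1/2}\le C(tL)^{-1/2}.\tag{17}$$

In the other chains we replace $R(\zeta_0)$ by $R(z)$. They then sum to $R(z)W_L(z)$. By (10), the replacement costs a mass $C_Lt^{-2}$ at each of $O(t)$ sites. Hence

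$$\sum_x\big\langle(w-RW_L)^2\big\rangle\le C(tL)^{-1/2}+C_Lt^{-1}.\tag{18}$$

Letting $t\to\infty$ and then $L\to\infty$ proves (13).

### 3.3 The wake

We show that a point inside the cone is reached by following one ray and then scattering parallel to the other. The two possible turning points are

$$z_\pm=(\pm ct_\pm,\,t_\pm),\qquad t_\pm=\frac{ct\pm x}{2c}.$$

They satisfy $\ell_\pm(z_\pm)=\ell_\mp(z-z_\pm)=0$. Let $\mathcal B$ be the set of sites within distance $t^{2/3}$ of $z_+$ or $z_-$.

**• A uniform bound.**

Suppose that $d(z)\ge\delta t$, with $0<\delta<1$ fixed. Take a chain of order $n$, and put $\epsilon=\delta/(n+1)$. Since $\ell_\pm$ are additive, some step $i$ has $|\ell_-(\zeta_i)|\ge\epsilon t$, and some step $j$ has $|\ell_+(\zeta_j)|\ge\epsilon t$.

A step with $|\ell_\mp|\ge\epsilon t$ has height between $\epsilon t/2$ and $t$. For such a step, (8) and $\omega_t(\epsilon t)\le C\epsilon^{-4}t^{-2}$ give

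$$R^2\le C\epsilon^{-6}\big[t^{-1}\omega_t(\ell_\pm)+t^{-3}\big],\qquad Q\le C\epsilon^{-6}\big[t^{-2}\omega_t(\ell_\pm)+t^{-3}\big].\tag{19}$$

If $i=j$, only the term $t^{-3}$ remains. Because the rays are transverse, we also have, for all $a,a'$,

$$\sum_{\zeta\in\mathbb Z^2}\omega_t(\ell_+(\zeta)-a)\,\omega_t(\ell_-(\zeta)-a')\le Ct .\tag{20}$$

Split each of the factors $i$ and $j$ into two non-negative parts, bounded by the two terms of (19). All powers of $n$, including the number of choices of $i$ and $j$, are summable against $g^n$. A freely summed factor $Q$ gives at most 1, and a freely summed $R^2$ gives at most $C\sqrt t$. There are three contributions.

∘ One of the two factors is bounded by $t^{-3}$. Its step is determined by the others, which we sum freely. The mass is $O(t^{-5/2})$.

∘ Both factors are Gaussian, and $i,j\ge1$. By (20) the mass is $O(t^{-4}\cdot t\cdot\sqrt t)=O(t^{-5/2})$.

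∘ Both factors are Gaussian, and $\{i,j\}=\{0,m\}$ with $m\ge1$. By (20) the mass is $O(t^{-3}\cdot t)=O(t^{-2})$.

In particular,

$$t^2\langle w(z)^2\rangle\le C_\delta\qquad\text{for }d(z)\ge\delta t.\tag{21}$$

**• The dominant chains.**

Let $x/t\to\xi\ne\pm c$. Only the third contribution matters. By (9), the part of it in which the steps other than $0$ and $m$ have total height greater than $L$ has mass at most $C_\delta t^{-2}L^{-1/2}$. In the remaining part, the two Gaussians confine $z_m$ to a distance $O(\sqrt t)$ from $z_\pm$. The chains with $z_m\notin\mathcal B$ thus have mass $o(t^{-2})$.

Up to these errors, we may therefore keep only the chains for which, for some $m\geq 1$:

- $z_m\in\mathcal B$;
- $e=\zeta_1+\dots+\zeta_{m-1}$ has height at most $L$;
- $e'=\zeta_{m+1}+\dots+\zeta_n$ has height at most $L$.

If $|\xi|>c$, the set $\mathcal B$ eventually lies outside the rows $0,\dots,t$. No chain is left, and $tw\to0$ in mean square.

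If $|\xi|<c$, the index $m$ is unique for large $t$. The two long steps contribute $R(z_m-e)K(z-z_m-e')$, which we replace by $R(z_m)K(z-z_m)$. By (7) and (10) the difference is $O(t^{-2})$. As $|\mathcal B|=O(t^{4/3})$, the cost in mass is at most $C_Lt^{-8/3}$. The short steps before and after step $m$ now sum to $W_L(z_m)$ and $W_L(z)$. We have proved that

$$\limsup_{t\to\infty}\big\langle[\,t\,w(z)-W_L(z)\,\eta_L\,]^2\big\rangle\le C_\delta L^{-1/2},\tag{22}$$

where

$$\eta_L=\sum_{z'\in\mathcal B}a(z')W_L(z')v(z'),\qquad a(z')=t\,R(z')K(z-z').$$

**• The limit law.**

By (7), $\max|a|=O(t^{-1/2})$, and $\sum a^2$ is asymptotic to a Riemann sum. The change of variables from $(x',t')$ to $(\ell_+,\ell_-)$ has Jacobian $2c$. Moreover,

$$\int\phi_r^2=(8\pi\gamma r)^{-1/2},\qquad\int\phi_r'^2=\frac{(8\pi\gamma r)^{-1/2}}{4\gamma r}.$$

Using $t_++t_-=t$ and $t_+t_-=(c^2t^2-x^2)/4c^2$, we find

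$$\sum_{\mathcal B}a^2\sim\frac{t^2}{32c^3}\sum_\pm\int\phi_{t_\pm}^2\int\phi_{t_\mp}'^2\ \longrightarrow\ I=\frac1{8\pi(1-c^2)^2(c^2-\xi^2)^{3/2}} .$$

When the sites are ordered row by row, $\eta_L$ is a sum of martingale differences, each bounded by $C_Lt^{-1/2}$. Its conditional variance is $\sigma^2\sum a^2W_L^2$. This converges in probability to $\sigma^2\langle W_L^2\rangle I$, because $W_L$ is bounded and has finite range of dependence. By the martingale central limit theorem [14], $\eta_L$ tends to a centred Gaussian with that variance.

For large $t$, the variables $W_L(z)$ and $\eta_L$ depend on disjoint sets of grains. So do the variables attached to distinct values of $\xi$. They are therefore all independent. We now let $L\to\infty$ in (22), and use $\langle W^2\rangle=1/(1-g)$. This proves (14).

### 3.4 Negative forces

**• Self-averaging.**

Let $f$ be bounded, and almost surely continuous at the limit in (14). The one-point and two-point forms of (14), with dominated convergence, show that

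$$\frac1t\sum_{x/t\in U}f(t\,w(x,t))\longrightarrow\int_U\big\langle f\big(\sqrt{V(\xi)}\,\mathcal NW\big)\big\rangle\,d\xi\tag{23}$$

in mean square, for every bounded interval $U$. Here $V=0$ outside the cone.

**• The tensile fraction.**

The limit in (14) is symmetric. Thus (15) follows from (23) once we know that $P(W=0)=0$.

Now $W(x,t)$ is affine in each of the three variables $v(x',t-1)$, $|x'-x|\le1$. The slope is a non-zero multiple of $W(x',t-1)$. If $v$ has no atoms, $W(x,t)=0$ therefore almost surely forces these three weights to vanish. By induction, $W$ vanishes at $2r+1$ consecutive sites of row $t-r$. By (12) and Chebyshev's inequality, this has probability $O(1/r)$. Letting $r\to\infty$ proves (15).

**• The total tension.**

We divide the row into three regions.

∘ $d(z)\le A\sqrt t$. By (18) and Cauchy–Schwarz, replacing $w$ by $RW_L$ changes the sum by at most $CA^{1/2}L^{-1/4}+o(1)$ in mean. We then use (7) and the law of large numbers for $W_L$, and let $L\to\infty$. This region contributes $\langle W^-\rangle\int_{-A}^A\phi_1$. The same argument without the negative part shows that each ray carries a weight tending to $\frac12\int_{-A}^A\phi_1$.

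∘ $d(z)\ge\delta t$. The bound (21) extends (23), by truncation, to $f(y)=y^-$, with convergence in mean. This region contributes $(2\pi)^{-1/2}\langle|W|\rangle\int_{|\xi|\le c-\delta}\sqrt V\,d\xi$.

∘ $A\sqrt t<d(z)<\delta t$. A chain ending at $d(z)\ge r$ either has $K$-steps of total height greater than $r/4$, or has $d(\zeta_0)\ge r/2$. For $\sqrt t\le r\le t$, equations (17) and (8) then give

$$\sum_{x:\,d(z)\ge r}\langle w^2\rangle\le Ct^{-1/2}\big[r^{-1/2}+e^{-r^2/Ct}\big].$$

By Cauchy–Schwarz, the shell $r\le d(z)<2r$ contributes to $\sum\langle|w|\rangle$ at most $C[(r/t)^{1/4}+(r/\sqrt t)^{1/2}e^{-r^2/Ct}]$. The sum over dyadic shells is at most $C(\delta^{1/4}+A^{-1})$.

We let $A\to\infty$ and $\delta\to0$, and use $\int_{-c}^c(c^2-\xi^2)^{-3/4}d\xi=c^{-1/2}B(\frac12,\frac14)$. This proves (16).

## 4. Stress distribution

### 4.1 Results

We shall prove that there is an exponent $\mu$, with $2<\mu<\infty$, such that

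$$P(W>y)=y^{-\mu+o(1)},\qquad P(W<-y)=y^{-\mu+o(1)}\qquad(y\to\infty).\tag{24}$$

Moreover, for real $n\ge2$,

$$g_n:=(n-1)\|v\|_n^2/\theta<1\quad\Longrightarrow\quad\mu\ge n.\tag{25}$$

The mechanism is parametric resonance. A rare stratified region amplifies stress waves, and successive regions multiply their gains. For the uniform distributions of [1], (25) gives $\mu>3$ when $p_M=1$ and $\mu>6$ when $p_M=\frac12$. An exponential fit over a limited range of forces is thus compatible with (24).

### 4.2 Amplification and the lower bound

**• Dependence on one grain.**

Let $G(z,z')$ be the weight at $z$ when the source $b$ of (2) is emitted at $z'$ and propagated through the disordered medium. It depends on finitely many grains, all in the rows strictly between $z'$ and $z$. By (2), for a solution $w$ started at or above the row of $z'$,

$$w(z)=v(z')\,G(z,z')\,w(z')+\text{terms not involving }v(z').\tag{26}$$

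This applies to the solutions $G(\cdot,z'')$ and, by passage to the limit, to $W$. Since $v$ is not constant, there is an $\alpha\in(0,1)$ with

$$P(|a+v|\ge\alpha)\ge\alpha\qquad\text{for all real }a.\tag{27}$$

Equations (26) and (27) take the place of positivity. Given all the other grains, the left side of (26) has modulus at least $\alpha|G(z,z')w(z')|$ with probability at least $\alpha$.

**• A resonant stack.**

Choose $\kappa_1<\kappa_2$ in the support of $1-p$. Let $M_i$ be $M$ with $c^2$ replaced by $\kappa_i$. It describes a row in which $1-p=\kappa_i$ everywhere. As $k\downarrow0$,

$$\Pi(k):=M_1^{\lfloor a_1/k\rfloor}M_2^{\lfloor a_2/k\rfloor}\longrightarrow e^{-ia_1J_1}e^{-ia_2J_2},\qquad J_i=\begin{pmatrix}0&1\\\kappa_i&0\end{pmatrix}.$$

For quarter-wave layers, $a_i=\pi/(2\sqrt{\kappa_i})$, the limit has trace $-(\kappa_1+\kappa_2)/\sqrt{\kappa_1\kappa_2}<-2$. If $\kappa_1=0$, the trace is $-a_1\sqrt{\kappa_2}$, and we take $a_1$ large. In either case we can fix a small $k$ for which $\Pi$ has an eigenvalue of modulus greater than one.

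The vectors $b$ and $M_2b$ are independent, since their determinant is $-2iu\sin k$. The row vectors $(1,0)$ and $(1,0)M_2$ are independent as well. Hence the largest of the four numbers

$$\big|(M_2^i\,\Pi^mM_2^j\,b)_1\big|,\qquad i,j\in\{0,1\},$$

grows exponentially with $m$.

Each of these is the modulus of the Fourier transform of $G((\cdot,T),0)$ in a stratified medium, at a depth $T$ of order $m$. The transform has at most $2T+1$ terms, so one of them is exponentially large. Also, $G$ is continuous in the finitely many grains on which it depends. Therefore there are $\Lambda>1$, arbitrarily large $T$, and sites $|x_T|\le T$ such that

$$E_T=\big\{|G((x_T,T),0)|\ge\Lambda^T\big\}\quad\text{has positive probability.}\tag{28}$$

This step has no analogue in the scalar model, where $G$ is bounded.

**• The exponent.**

Put $G^*=\sup_{z'}|G(0,z')|$ and $F(y)=P(G^*>y)$. By (28), $F(y)>0$ for all $y$.

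Scan the rows upwards from the origin, each from left to right. Let $z_1$ be the first site with $|G(0,z_1)|>y_1$. Scan again from $z_1$, and let $z_2$ be the first site with $|G(z_1,z_2)|>y_2$. For given positions, the first event depends only on rows below $z_1$, and the second only on rows above it. Neither involves $v(z_1)$. Applying (26) and (27) to $G(0,z_2)$ at the site $z_1$ gives

$$F(\alpha y_1y_2)\ge\alpha F(y_1)F(y_2).$$

The function $r\mapsto\log[\alpha F(e^r/\alpha)]$ is thus finite, monotone and superadditive. By Fekete's lemma,

$$F(y)=y^{-\mu+o(1)}\qquad\text{for some }0\le\mu<\infty .\tag{29}$$

The same argument applies to $W(0)$, since $W(z_1)$ depends only on rows above $z_1$. It gives

$$P(|W|>\alpha y/2)\ge\alpha\,P(|W|>\tfrac12)\,F(y)=y^{-\mu+o(1)}.\tag{30}$$

**• Finite moments.**

We use Rio's inequality [15]: if $n\ge2$ and $Y$ has zero conditional mean given $X$, then $\|X+Y\|_n^2\le\|X\|_n^2+(n-1)\|Y\|_n^2$. We apply it, site by site, to

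$$W_L(z)=1+\sum_{1\le t-t'\le L}K(z-z')\,v(z')\,W_{L-(t-t')}(z').$$

Since $\sum K^2=1/\theta$, we get $\|W_L\|_n^2\le1+g_n\max_{r<L}\|W_r\|_n^2$. Thus $g_n<1$ implies $\|W\|_n<\infty$, and (30) forces $\mu\ge n$. This is (25). As $g_n\to g<1$ when $n\downarrow2$, it also shows that $\mu>2$.

### 4.3 The upper bound

Fix $2<n<\mu$, so that $\|G^*\|_n<\infty$ by (29). We show that $\|W\|_n<\infty$. In this subsection constants may depend on $n$.

The weight at the origin is a linear form $h_j=(h_j^w,h_j^s)$ in the forces $(w,s)$ on row $-j$. Regard $M$ and $b$ as convolution operators. Then

$$h_{j+1}=h_jM+(vG_j,\,0),\qquad G_j(x)=(h_jb)(x)=G(0,(x,-j-1)),\tag{31}$$

with $v$ taken on row $-j-1$. Define

$$|h|^2=\sum_x\big[(h^w)^2+c^2(h^s)^2\big],\qquad S_J=\sum_{j<J}\sum_xG_j^2,$$

$$Z_J^2=S_J+\max_{j\le J}|h_j|^2,\qquad H_J=\max_{j\le J}\max_x\big(|h_j^w|+|h_j^s|\big).$$

By Plancherel's theorem, (5) reads $|hM|^2+\theta\sum_x(hb)^2=|h|^2$. Squaring (31) and summing over $j$ therefore gives

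$$|h_J|^2+(\theta-\sigma^2)S_J=1+\sum_{j<J}\sum_xG_j\big[2v\,(h_jM)^w+(v^2-\sigma^2)G_j\big].$$

The last sum is a martingale when the grains are revealed one by one, moving upwards. The sum of its squared increments is at most $CH_J^2S_J$. The Burkholder–Davis–Gundy inequality [14] bounds the $L^{n/2}$ norm of its maximum by $C\|H_J\sqrt{S_J}\|_{n/2}$. Since $\theta>\sigma^2$, Cauchy–Schwarz yields

$$\|Z_J\|_n^2\le C+C\|H_J\|_n\|Z_J\|_n.\tag{32}$$

Next, iterate (31) over $L$ rows. For $j\ge L$, this writes $h_j$ as $h_{j-L}M^L$ plus terms whose entries are at most $C_LG^*$. The entries of $hM^L$ are at most $C|h|\,(\int\|M(k)^L\|^2dk)^{1/2}$. This integral tends to zero, because $M(k)^L$ is bounded by (5) and tends to zero for almost every $k$. For $j<L$ the entries of $h_j$ are at most $C_L$. Hence

$$H_J\le\epsilon_LZ_J+C_L(1+G^*),\qquad\epsilon_L\to0 .$$

Each $Z_J$ is a bounded random variable. For $L$ large, we can thus absorb the first term into the left side of (32). This gives $\|Z_J\|_n\le C(1+\|G^*\|_n)$, uniformly in $J$.

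Finally, $M(0)$ is the identity, so

$$W_J(0)=\sum_xh_J^w=1+\sum_{j<J}\sum_xvG_j.$$

The same martingale inequality gives $\|W_J\|_n\le1+C\|Z_J\|_n$, and hence $\|W\|_n<\infty$. Markov's inequality and (30) now prove that

$$P(|W|>y)=y^{-\mu+o(1)}.\tag{33}$$

### 4.4 Tension and compression

It remains to show that both signs occur with this probability. The reason is that a wave which stays positive cannot be amplified exponentially.

**• A deterministic inequality.**

Let $\chi(x)=1/\cosh(x/T)$, so that $|\Delta\chi|\le CT^{-2}\chi$ with a numerical constant. Put

$$A_t=\sum_x\chi\,|W(x,t)|,\qquad m_t=\sum_x\chi\,W(x,t),\qquad N=\max_{-1\le t\le T}\sum_x\chi\,W(x,t)^- .$$

Summation by parts in (3) gives $|m_{t+2}-2m_{t+1}+m_t|\le CT^{-2}(A_t+A_{t+1})$. We sum this twice and use $A_t\le m_t+2N$. For $1\le t\le T$ this gives

$$A_t\le2T(A_{-1}+A_0)+2N+\frac CT\sum_{r=-1}^{t-1}A_r .$$

By the discrete Gronwall inequality, there is a $C_0$ independent of $T$ such that

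$$|W(x_T,T)|\le C_0\big[T(A_{-1}+A_0)+N\big].\tag{34}$$

**• Choice of the incoming force.**

Write $|z|=|x|+|t|$. Call $z$ a *peak* if $|W(z')|\le e^{|z'-z|/2T}|W(z)|$ for all $z'$. The function $|W(z)|e^{-|z|/2T}$ is almost surely summable. It therefore attains its maximum, and does so at a peak. By stationarity,

$$P(|W|>y)\le\sum_zP\big(0\text{ is a peak},\ |W(0)|>ye^{|z|/2T}\big).\tag{35}$$

By Markov's inequality, the terms with $|z|>C_T\log y$ sum to at most $y^{-2\mu}$ if $C_T$ is large. There are only $O(\log^2y)$ other terms. By (33), the origin is thus a peak with $|W(0)|>y$ with probability $y^{-\mu+o(1)}$.

When the origin is a peak, $A_{-1}+A_0\le C_1T|W(0)|$, with $C_1$ independent of $T$. So the event

$$\mathcal A_y=\big\{|W(0)|>y,\ A_{-1}+A_0\le C_1T|W(0)|\big\}$$

has probability $y^{-\mu+o(1)}$. It depends only on the disorder in the rows $t<0$.

**• End of the proof.**

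Fix $T$ in (28) so large that $\alpha\Lambda^T\ge C_0(C_1T^2+1)$. The events $\mathcal A_y$ and $E_T$ and the variable $v(0)$ are independent. By (26) and (27), with probability at least $\alpha P(E_T)P(\mathcal A_y)$, the event $\mathcal A_y$ occurs and

$$|W(x_T,T)|\ge\alpha\Lambda^T|W(0)|.$$

Equation (34) then forces $N\ge|W(0)|>y$.

Since $\chi\le2e^{-|x|/T}$, the inequality $N>y$ requires $W(x,t)^->c_Tye^{|x|/2T}$ for some $x$ and some $-1\le t\le T$, with $c_T>0$ a constant. Truncating the union bound as after (35) gives $P(W<-c_Ty)\ge y^{-\mu+o(1)}$.

The same argument applies to $-W$. Together with (33), this proves (24).

## 5. Summary-Conclusion

We have obtained the large-depth behaviour of the three-leg model for every independent disorder with $0<g<1$. Each sample has two rays, and each ray carries half of the load. The interior of the cone, where the average is negligible, contains the wake (14). Its amplitude decays as $1/t$, but its width grows as $t$, so it carries a finite tension at all depths. Under a uniform load or under gravity, any disorder produces tensile forces with positive probability, and their tail has the same power-law exponent as the compressive one. Equations (15), (16) and (24) give an exact form to the fragility proposed in [1].

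Several questions remain. We have proved that $\mu$ exists and bounded it from below, but we have not computed it. Our results concern two dimensions and independent grains. They do not cover noise correlated in depth, for which [1] predicts a shift of the cone angle and a possible transition to an elliptic regime. Finally, the model is linear, and contains no rule for rearranging a contact under tension. By (24), such a rule would be triggered at a positive density of sites, however weak the disorder.
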